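\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}

\definecolor{BrickRed}{rgb}{.72,0,0}
\newcommand{\EMPH}[1]{\emph{\textcolor{BrickRed}{#1}}}
\newcommand{\BinPacking}{\textsc{Bin Packing}}
\newcommand{\ThreeDM}{\textsc{3-Dimensional Matching}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{A Short Proof that Metric Planarity Testing is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planar graphs can be recognized in linear time, but their metrics are much harder to recognize. \EMPH{Metric planarity testing} asks whether a given $n$-point metric is the shortest-path metric on some of the vertices of an edge-weighted planar graph. Dhar, Kar, Kisfaludi-Bak, Le, Lewandowski and W\k{e}grzycki recently proved that this problem is NP-hard, and that under the Exponential Time Hypothesis (ETH) it cannot be solved in $2^{o(n)}$ time, even for polynomially bounded integer distances.

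We give a short proof of both statements. The hard instance is an equilateral bipyramid with one three-edge path between its poles for each item of a bin packing instance. The analysis needs no structural description of the realizing graph. It rests on one four-point inequality and on the fact that two independent edges meet in every drawing of $K_5$.

\paragraph{AI Disclosure.} This paper, including its proofs, was produced by an AI system.
\end{abstract}

\section{Introduction}

Since the work of Linial, London and Rabinovich~\cite{LLR95}, the geometry of shortest-path metrics has been a standard tool in graph algorithms, and the metrics of planar graphs have received particular attention. A finite metric space $(X,d_X)$ is a \EMPH{planar metric} if some planar graph $G$ with nonnegative edge lengths and $X\subseteq V(G)$ satisfies $d_G(x,y)=d_X(x,y)$ for all $x,y\in X$. We then say that $G$ \EMPH{realizes} the metric. The graph may have any number of vertices outside $X$, so a graph planarity test~\cite{HT74} does not tell us whether it exists. This led to the following question in 2002.

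\begin{question}[Linial and Rabinovich~\cite{Mat02}]\label{ques:main}
Can planar metrics be recognized in polynomial time, or is recognizing them NP-hard?
\end{question}

Polynomial-time tests are known for several subclasses, among them tree metrics~\cite{Bun71}, cactus metrics~\cite{HHMM20} and outerplanar metrics~\cite{CPT26}. The general question was settled by Dhar, Kar, Kisfaludi-Bak, Le, Lewandowski and W\k{e}grzycki~\cite{DKKLLW26}, who proved NP-hardness and an exponential lower bound under ETH. Theirs is the only earlier proof that we know of.

Their reduction starts from \textsc{3-Partition}. Each bin is a segment of a path called the spine. Each item is a path that should cross the spine and use up a length proportional to the item's size. Most of the work goes into forcing these crossings. The spine is attached to a finely subdivided wheel, the frame. A five-part lemma, proved with the help of girth estimates, shows that every realization contains a subdivision of the frame and that the spine and the item paths avoid it. Whitney's uniqueness theorem and the Jordan curve theorem then give the crossings. The ETH bound uses a further reduction, with nine-digit numbers and connector gadgets, from \ThreeDM{} to \textsc{3-Partition}.

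\subsection{Our Results}

We reprove the hardness result of~\cite{DKKLLW26} in full, that is, both its Theorem~1.2 and the ETH corollary.

\begin{theorem}\label{thm:main}
Metric planarity testing is NP-hard. Unless ETH fails, it has no $2^{o(n)}$-time algorithm, where $n$ is the number of points. Both statements hold for metrics whose nonzero distances lie in $\{1,2,\ldots,n^8\}$.
\end{theorem}

The main idea is to discard the frame and arrange the bins in a \EMPH{cycle}. The two ends of an item and three points of the cycle then span a drawing of $K_5$ in any realization (Figure~\ref{fig:overview}(b)). Two independent edges of this drawing must meet, and two one-line computations exclude every pair except the item and the cycle. The argument looks at five points at a time. It does not matter whether paths overlap, whether the cycle is simple in the realization, or how the realization is embedded.

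We also never need the bins to be full, or to hold three items each. So we can reduce from \BinPacking, in which we are given $N$ positive integers $x_1,\ldots,x_N$, the \EMPH{items}, and must distribute them among $m$ \EMPH{bins} so that each bin has total at most $B$. The hardness of this problem is known~\cite{GJ79,JLL16}. Appendix~\ref{app:bin-packing} gives a half-page proof of the form that we use.

\begin{lemma}\label{lm:bin-packing}
\BinPacking{} is NP-hard and, unless ETH fails, has no $2^{o(m)}$-time algorithm. This holds for instances with $m\geq4$ bins, $N=4m$ items, capacity $B=2(m^2+1)^4$, and all items smaller than $B$.
\end{lemma}

\paragraph{Relation to earlier work.}
The three-edge item path, and the way in which distances keep its crossing point away from the others, are due to Dhar et al.~\cite{DKKLLW26}. They also remarked that the known lower bound for \textsc{4-Partition} could replace their bound for \textsc{3-Partition}. Our contribution is the frame-free construction and the $K_5$ argument that analyzes it. Lemma~\ref{lm:switch} is a quantitative form of the usual path-switching inequality, which appears as the anti-Monge inequality in~\cite{DKKLLW26} and underlies the repelling pairs of Chen, Pylyavskyy and Tan~\cite{CPT26}. Encoding a packing problem by paths that cross a barrier between two hubs is also familiar from 1-planarity; see Grigoriev and Bodlaender~\cite{GB07} and Firbas~\cite{Fir26}.

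\paragraph{On notation.}
We write $[k]=\{1,\ldots,k\}$, and $d_G$ for the distance in a graph $G$. A single vertex counts as a shortest path from itself to itself.

\section{Hardness of Metric Planarity Testing}\label{sec:reduction}

Take a \BinPacking{} instance with $m\geq4$ and $0<x_i<B$ for all $i\in[N]$, and put $L=2B$. We build a weighted graph $H$ in two steps.

\paragraph{Step 1: The bipyramid.}
Take a cycle $q_1,\ldots,q_m,q_{m+1}=q_1$, the \EMPH{equator}, and two \EMPH{poles} $a$ and $b$, each adjacent to every $q_j$. All these edges have length $L$. The edge $q_jq_{j+1}$ stands for bin $j$.

\paragraph{Step 2: The item paths.}
For each $i\in[N]$, add a path $(a,u_i,v_i,b)$ whose edges have lengths $x_i$, $2L$, $x_i$.

\paragraph{The metric.}
The output is $(V(H),d_H)$. It has $n=m+2N+2$ points. Every point is within distance $2L$ of $q_1$, so all distances are integers of size at most $4L=8B$.

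\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.92,font=\small,
  pt/.style={circle,fill=black,inner sep=1.6pt},
  cr/.style={rectangle,draw=black,fill=white,inner sep=1.8pt},
  eq/.style={blue!65!black,line width=1.1pt},
  itm/.style={violet,dashed,line width=.9pt}]
\begin{scope}
  \coordinate (a) at (0,2);    \coordinate (b) at (0,-2);
  \coordinate (q1) at (-4,0);  \coordinate (q2) at (-2.4,0);
  \coordinate (q3) at (2.4,0); \coordinate (q4) at (4,0);
  \draw[orange!40,line width=6pt] (-2.4,0)--(.2,0);
  \draw[green!35,line width=6pt] (.2,0)--(2.4,0);
  \foreach \v in {q1,q2,q3,q4}{\draw[gray] (a)--(\v)--(b);}
  \draw[eq] (q1)--(q4) .. controls (3.8,3.7) and (-3.8,3.7) .. (q1);
  \draw[itm] (a)--(-1.1,0)--(b);
  \draw[itm] (a)--(1.3,0)--(b);
  \foreach \v in {a,b,q1,q2,q3,q4}{\node[pt] at (\v) {};}
  \node[above] at (a) {$a$};       \node[below] at (b) {$b$};
  \node[below left] at (q1) {$q_1$}; \node[below left] at (q2) {$q_2$};
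  \node[below right] at (q3) {$q_3$}; \node[below right] at (q4) {$q_4$};
  \node[pt] at (-.55,1) {};  \node at (-.25,.85) {$u_i$};
  \node[pt] at (-.55,-1) {}; \node at (-.25,-.85) {$v_i$};
  \node[pt] at (.65,1) {};   \node at (.38,.85) {$u_k$};
  \node[pt] at (.65,-1) {};  \node at (.38,-.85) {$v_k$};
  \node[cr] at (-1.1,0) {};  \node at (-1.35,.32) {$z_i$};
  \node[cr] at (1.3,0) {};   \node at (1.52,.32) {$z_k$};
  \node at (0,-2.9) {(a) From a packing to a realization};
\end{scope}
\begin{scope}[xshift=8.4cm]
  \coordinate (u) at (0,1.7);   \coordinate (v) at (0,-1.7);
  \coordinate (p1) at (-2.3,0); \coordinate (p2) at (0,0);
  \coordinate (p3) at (2.3,0);
  \foreach \w in {p1,p2,p3}{\draw[gray] (u)--(\w)--(v);}
  \draw[eq] (p1)--(p3) .. controls (2.3,3.3) and (-2.3,3.3) .. (p1);
  \draw[itm] (u) .. controls (1.3,.3) and (1.3,-.3) .. (v);
  \foreach \w in {u,v,p1,p2,p3}{\node[pt] at (\w) {};}
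  \node[above] at (u) {$u_i$};  \node[below] at (v) {$v_i$};
  \node[below left] at (p1) {$q_1$}; \node[below left] at (p2) {$q_2$};
  \node[below right] at (p3) {$q_3$};
  \node[violet] at (.52,.45) {$P_i$};
  \node[cr] at (.975,0) {};
  \node at (0,-2.9) {(b) The $K_5$ of item $i$};
\end{scope}
\end{tikzpicture}
\caption{(a) The bipyramid for $m=4$, with items $i$ and $k$ in bin $2$. Their paths cross the equator (blue) at the midpoints of the shaded intervals, of lengths $2x_i$ and $2x_k$. (b) In any realization, the spokes (gray) avoid every walk that is independent of them. Hence $P_i$ meets the equator.}
\label{fig:overview}
\end{figure}

\begin{observation}\label{obs:distances}
Two distinct vertices of the equator are at distance $L$ in $H$ if they are adjacent, and at distance $2L$ otherwise. Moreover, for all $j\in[m]$ and all distinct $i,k\in[N]$,
\[
d_H(u_i,v_i)=2L,\qquad
d_H(u_i,q_j)=d_H(v_i,q_j)=L+x_i,\qquad
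d_H(u_i,v_k)=2L+x_i+x_k.
\]
\end{observation}
\begin{proof}
The poles are at distance $2L$ in the bipyramid and every item path is longer, so the item paths shorten no distance in the bipyramid. This gives the first sentence. It also gives $d_H(u_i,v_i)=2L$, because every $u_i$--$v_i$ path other than the edge visits both poles. Going from $u_i$ to $b$ costs $2L+x_i$ through $v_i$ and the same through $a$. Hence for $y\notin\{u_i,v_i\}$ we have $d_H(u_i,y)=x_i+d_H(a,y)$, and symmetrically $d_H(v_i,y)=x_i+d_H(b,y)$. The last two formulas follow.
\end{proof}

Sections~\ref{subsec:completeness} and~\ref{subsec:soundness} prove the two directions of the next lemma.

\begin{lemma}\label{lm:reduction}
The items fit into $m$ bins of capacity $B$ if and only if $(V(H),d_H)$ is a planar metric.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the construction, which takes polynomial time, to the instances of Lemma~\ref{lm:bin-packing}. The metric has $n=9m+2$ points and distances at most $16(m^2+1)^4\leq n^8$. By Lemma~\ref{lm:reduction}, testing its planarity is NP-hard, and a $2^{o(n)}$-time test would solve these instances in $2^{o(m)}$ time.
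\end{proof}

\subsection{Completeness}\label{subsec:completeness}

Suppose that a packing is given. View each edge $q_jq_{j+1}$ as a segment of length $L=2B$. Place in it disjoint open intervals, one of length $2x_i$ for each item $i$ in bin $j$, and let $z_i$ be the midpoint of the interval of item $i$. Draw $H$ on the sphere, with the equator and the poles in their usual places. Each path $(a,q_j,b)$ is a meridian, and the $i$-th item path is the meridian through $z_i$, with $z_i$ halfway along the edge $u_iv_i$. The points $z_i$ are the only crossings. Making them vertices gives a weighted planar graph $G$; see Figure~\ref{fig:overview}(a).

Subdividing edges does not lengthen paths, so $d_G\leq d_H$ on $V(H)$. For the reverse inequality, take a shortest path of $G$ between two vertices of $H$, and cut it at every vertex of $H$ that it visits. It is enough to show that each piece is at least as long as the $H$-distance between its ends. This is clear if the piece is an edge of $H$, possibly subdivided. Any other piece, read in a suitable direction, starts at some $u_i$ or $v_i$, goes to $z_i$, and turns onto the equator. It can end in two ways.
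\begin{itemize}
\item It reaches some $q_j$. Then its length is at least $L+x_i$, which is the $H$-distance between its ends.
\item It turns off at another $z_k$ and ends at $u_k$ or $v_k$. Then its length is at least $L+(x_i+x_k)+L$, and $H$ has a route of this length through $q_1$.
\end{itemize}
Therefore $G$ realizes $(V(H),d_H)$.

\subsection{Soundness}\label{subsec:soundness}

Let $G$ be any planar graph that realizes $(V(H),d_H)$, and write $d=d_G$. We use one metric fact and one topological fact.

\begin{lemma}[Path switching]\label{lm:switch}
If $z$ lies on a shortest $s$--$t$ path and $z'$ lies on a shortest $s'$--$t'$ path, then
\[
2\,d(z,z')\geq d(s,t')+d(s',t)-d(s,t)-d(s',t').
\]
In particular, the two paths are vertex-disjoint if the right-hand side is positive.
\end{lemma}
\begin{proof}
Add $d(s,t')\leq d(s,z)+d(z,z')+d(z',t')$ and $d(s',t)\leq d(s',z')+d(z',z)+d(z,t)$.
\end{proof}

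Call two walks \EMPH{independent} if they have no endpoint in common. The next lemma is the non-planarity of $K_5$ in the classical form of van Kampen and Flores; see~\cite[Theorem~5.1.1]{Mat03} or~\cite{Sko20}.

\begin{lemma}[van Kampen, Flores]\label{lm:K5}
If five vertices of a planar graph are joined pairwise by ten walks, then two independent walks among them share a vertex.\footnote{We recall the standard proof. Otherwise, perturb the walks to polygonal curves in general position, keeping independent ones disjoint. Redrawing one curve preserves the parity of the number of crossings between independent curves. Indeed, its old and new versions form one closed curve, the three curves independent of it form another, and two closed curves cross an even number of times. So this number is still even after all ten curves are made straight. But the straight drawing has $1$, $3$ or $5$ crossings, according as the convex hull of the five points has $3$, $4$ or $5$ corners.}
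\end{lemma}

Fix in $G$ a shortest $u_i$--$v_i$ path $P_i$ for each item $i$, and a shortest $q_j$--$q_{j+1}$ path $Q_j$ for each bin $j$. All distances below are read from Observation~\ref{obs:distances}.

\begin{lemma}\label{lm:crossing}
Every $P_i$ shares a vertex with some $Q_j$.
\end{lemma}
\begin{proof}
Join the five vertices $u_i,v_i,q_1,q_2,q_3$ by the following ten walks, as in Figure~\ref{fig:overview}(b): the path $P_i$; six \EMPH{spokes}, which are shortest paths from $u_i$ and from $v_i$ to $q_1,q_2,q_3$; and three \EMPH{arcs}, namely $Q_1$, $Q_2$ and the concatenation $Q_3Q_4\cdots Q_m$. An independent pair consists of two spokes, of a spoke and an arc, or of $P_i$ and an arc. By Lemma~\ref{lm:K5}, it suffices to show that pairs of the first two kinds are disjoint.

\emph{Two spokes.} They run from $u_i$ to $q_j$ and from $q_k$ to $v_i$, where $j\neq k$. They are disjoint by Lemma~\ref{lm:switch}, since
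\[
d(u_i,v_i)+d(q_k,q_j)-d(u_i,q_j)-d(q_k,v_i)\geq 2L+L-2(L+x_i)=2(B-x_i)>0.
\]

\emph{A spoke and an arc.} By symmetry, let the spoke run from $u_i$ to $q_j$. The arc consists of paths $Q_k$ that do not have $q_j$ as an endpoint. Consider one of them. As $m\geq4$, the equator has no triangle, so we can name the ends of $Q_k$ as $q$ and $q'$ with $q$ not adjacent to $q_j$ in $H$. The spoke is disjoint from $Q_k$ by Lemma~\ref{lm:switch}, since
\[
d(u_i,q')+d(q,q_j)-d(u_i,q_j)-d(q,q')=(L+x_i)+2L-(L+x_i)-L>0.\qedhere
\]
\end{proof}

\paragraph{Extracting a packing.}
For each item $i$, choose a bin $j$ and a vertex $z_i\in P_i\cap Q_j$, and put the item in that bin. Apply Lemma~\ref{lm:switch} first to $P_i$ and a single equator vertex $q$, and then to $P_i$ and $P_k$ with $k\neq i$:
\begin{align*}
2\,d(z_i,q)&\geq d(u_i,q)+d(q,v_i)-2L=2x_i,\\
2\,d(z_i,z_k)&\geq d(u_i,v_k)+d(u_k,v_i)-4L=2(x_i+x_k).
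\end{align*}
Now view $Q_j$ as a segment of length $L$. Since $Q_j$ is a shortest path, distances along it agree with $d$. For each item $i$ in bin $j$, take the open interval of radius $x_i$ around $z_i$. The first inequality says that these intervals lie inside the segment, and the second says that they are pairwise disjoint. Their lengths $2x_i$ therefore sum to at most $L=2B$, so bin $j$ has total at most $B$. This completes the proof of Lemma~\ref{lm:reduction}.

\appendix

\section{Hardness of \BinPacking}\label{app:bin-packing}

An instance of \ThreeDM{} has three disjoint sets $U,V,W$ of $r$ \EMPH{nodes}, each numbered by $[r]$, and a set $E\subseteq U\times V\times W$ of $m$ \EMPH{edges}. It asks for a \EMPH{perfect matching}, a set of edges that covers each node exactly once. The problem is NP-hard~\cite{GJ79}. Unless ETH fails, it has no algorithm with running time $2^{o(m)}$ times a polynomial in the input length~\cite[Theorem~3.1]{JLL16}. This is also the starting point of~\cite{DKKLLW26}. We may assume that $m\geq4$ and that every node lies in an edge, so $r\leq m$.

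The reduction below is a lighter version of the one that Garey and Johnson give for \textsc{4-Partition}~\cite[Theorem~4.3]{GJ79}, with the flag values of~\cite{DKKLLW26} shifted to be nonnegative.

\begin{proof}[Proof of Lemma~\ref{lm:bin-packing}]
\emph{Construction.}
Make as many \EMPH{copies} of each node as there are edges containing it. Give one copy of each node the flag $f=1$, and the others the flag $f=0$. A copy of the $i$-th node of $U$, $V$ or $W$ gets the vector
\[
(i,0,0,f),\qquad (0,i,0,f),\qquad\text{or}\qquad (0,0,i,2-2f),
\]
respectively. The edge $(i,j,k)$ gets the \EMPH{target} $(i,j,k,2)$. The $3m$ copies have the same sum as the $m$ targets. In the first three coordinates this follows from the number of copies, and in the fourth it reads $r+r+2(m-r)=2m$.

Every coordinate of this sum is less than $M=m^2+1$. Read the vectors as four-digit numbers in base $M$. These numbers are positive and less than $M^4$, and adding copies never causes a carry. Take $m$ bins of capacity $B=2M^4$. The items are the $3m$ copies and, for each edge, a \EMPH{filler} equal to $B$ minus its target.

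Fillers exceed $B/2$, so a packing has exactly one in each bin. The items total $mB$, so every bin is full. Hence a packing exists if and only if the copies can be distributed among the edges so that the vectors received by each edge sum to its target.

\emph{Completeness.}
Given a perfect matching, give every edge one copy of each of its three nodes, using the copies with flag $1$ for the matching edges. The fourth coordinates sum to $1+1+0$ or to $0+0+2$, so every target is met.

\emph{Soundness.}
Suppose that every target is met. By the first coordinate, each of the $m$ edges receives a copy from $U$. There are only $m$ such copies, so each edge receives exactly one, and it is a copy of the edge's own node. The same holds for $V$ and $W$. By the fourth coordinate, the flags of these three copies satisfy $f_U+f_V=2f_W$, so they are equal. Each node has exactly one copy with flag $1$. The edges that receive such copies therefore form a perfect matching.

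The reduction takes polynomial time and creates one bin per edge, so both lower bounds carry over.
\end{proof}

\end{document}
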